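# String fluids & non-neutral magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armas and Jain recast magnetohydrodynamics with a dynamical photon as a string fluid with a global one-form symmetry, assuming that the plasma is electrically neutral on hydrodynamic scales. We remove this assumption and determine exactly when the two formulations are equivalent, non-linearly and to all orders in derivatives. A plasma has a string fluid description if and only if, at every state, it is either charged or has an invertible conductivity. A string fluid has a conventional description if and only if its resistivity along the strings is nowhere zero. In both directions the dual theory obeys the second law off shell and has the same entropy current and equilibria. We give the map of first-order transport coefficients at arbitrary density, including parity-violating terms. The transverse resistivity turns out to be a Möbius transform of the conductivity.

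## 1 Introduction

Relativistic magnetohydrodynamics (MHD) has two formulations. In the conventional one, a charged fluid is coupled to Maxwell's equations and to an external current $J^\mu_{\rm ext}$ [2]. In the other, the Bianchi identity is read as the conservation law of a one-form symmetry, and the plasma becomes a fluid of magnetic field lines [3–6]. The external current is then the dual of a background three-form field strength $H_{\mu\nu\rho}$.

Armas and Jain [1] established the equivalence of the two formulations for $J^\mu_{\rm ext}=\mathcal O(\partial)$ and matched their first-order transport coefficients. That counting forces the plasma to be neutral. It excludes, for example, an electron fluid moving through a lattice of ions. They suggested that counting part of $H_{\mu\nu\rho}$ at order one might cover such systems, but left open whether a formulation of this kind exists.

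We show that it does. The fields, symmetries, Josephson condition and adiabaticity equation of the string fluid stay as they are, and the density $n=u_\mu J^\mu_{\rm ext}$ becomes an argument of the pressure. With the definitions of sec. 2, the main result is the following.

> *For a regular equation of state, at arbitrary charge density and to all orders in the derivative expansion:*
>
> *(i) A plasma is equivalent to a string fluid if and only if, at every state, $n\neq0$ or its conductivity $\sigma$ is invertible.*
>
> *(ii) A string fluid is equivalent to a plasma if and only if its longitudinal resistivity $r_\parallel$ is non-zero at every state.*
>
> *In both cases the equivalence can be chosen to preserve the entropy current and the equilibrium solutions.*

The construction is smooth across $n=0$, so a single theory covers charged and neutral regions. A charged plasma need not conduct at all, so the ideal Euler–Maxwell fluid is included.

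At first order, with both theories in their Landau frames, the resistivities are

$$
r_\parallel=\Big(\frac{Ts}{w}\Big)^2\frac1{\sigma_\parallel},\qquad
r_\perp+i\tilde r_\perp=\frac{(Ts)^2+i\mu\rho\,(Ts+w)\,\boldsymbol\sigma}{in\varpi\,(Ts+\tilde w)+\big(w^2+\tilde w^2-(Ts)^2\big)\,\boldsymbol\sigma}. \tag{1.1}
$$

Here $\boldsymbol\sigma=\sigma_\perp+i\tilde\sigma_\perp$ combines the transverse and Hall conductivities, $\rho=|B|$, and $\varpi$ is the string chemical potential. The two enthalpies are $w=Ts+\mu n$ and $\tilde w=Ts+\varpi\rho$.

Sec. 2 defines the two classes of theories, sec. 3 proves the main result, and sec. 4 derives the first-order map. Supporting calculations are in app. A.

#### Comments on related work

Hernandez and Kovtun [2] developed conventional MHD at any density and compared it with the dual formulation. Later work on one-form MHD includes effective actions [7, 8], approximate symmetries [9], numerical schemes [10] and the relation between conductivity and resistivity [11]. To our knowledge, none of it gives the equivalence at $n=\mathcal O(1)$.

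Part of our result is also new for neutral plasmas. The general algorithm of [1] runs from plasmas to string fluids. Its check of the second law uses the Bianchi identity, which is an equation of motion of the string fluid. We obtain the off-shell statement at every order, the converse, and the necessary conditions.

Several tools are borrowed:

- The off-shell second law comes from Liu's method of multipliers [12], in the form of [13].
- Using multipliers as field variables follows [14], and writing entropy production as a sum of squares follows [15].
- Shifting fields by equations of motion is familiar from general hydrodynamic frames [16].
- Sec. 3.2 adapts the principle that a conservation law with vanishing characteristic is trivial [17].

Fractional linear maps of conductivities also occur in $2+1$ dimensional dualities [18], with constant rather than thermodynamic coefficients.

## 2 The setup of non-neutral magnetohydrodynamics

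### 2.1 Conservation equations and hydrodynamic variables

We use mostly plus signature and $\epsilon^{0123}=1/\sqrt{-g}$. Vectors orthogonal to the velocity $u^\mu$ are called spatial, and a bar denotes projection with $P^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$. We write $\beta^\mu=u^\mu/T$ and

$$
(x\times y)^\mu=\epsilon^{\mu\nu\rho\sigma}u_\nu x_\rho y_\sigma,\qquad({\rm curl}\,x)^\mu=\epsilon^{\mu\nu\rho\sigma}u_\nu\partial_\rho x_\sigma .
$$

As in [1, 2], the dynamical current $J^\mu$ includes the term $\nabla_\nu F^{\nu\mu}$, so Maxwell's equations read $J^\mu=-J^\mu_{\rm ext}$. The two formulations are related by

$$
\begin{aligned}
J^{\mu\nu}&=\tfrac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}=2u^{[\mu}B^{\nu]}+\epsilon^{\mu\nu\rho\sigma}u_\rho E_\sigma,\\
J^\mu&=-\tfrac16\epsilon^{\mu\nu\rho\sigma}H_{\nu\rho\sigma}=nu^\mu+j^\mu,
\end{aligned}\tag{2.1}
$$

with $E$, $B$ and $j$ spatial. In particular $F^{\nu\rho}J_\rho=\frac12H^{\nu\rho\sigma}J_{\rho\sigma}$. We regard the external current as part of a solution. The equations of either formulation are then the vanishing of

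$$
\mathcal E^\nu=\nabla_\mu T^{\mu\nu}-F^{\nu\rho}J_\rho,\qquad \mathcal Q=\nabla_\mu J^\mu,\qquad \mathcal G^\nu=\nabla_\mu J^{\mu\nu}. \tag{2.2}
$$

The formulations differ in which quantities they treat as independent.

| | Plasma | String fluid |
|---|---|---|
| Fields besides $g_{\mu\nu}$ | $\beta^\mu,\ \xi=\mu/T,\ F_{\mu\nu}$ | $\beta^\mu,\ m_\mu,\ H_{\mu\nu\rho}$ |
| Order zero | $u^\mu,\ T,\ \mu,\ B^\mu=\rho h^\mu$ | $u^\mu,\ T,\ n,\ Tm_\mu=\varpi h_\mu$ |
| Order one | $E^\mu$ | $j^\mu$ |
| Constitutive relations for | $T^{\mu\nu},\ J^\mu$ | $T^{\mu\nu},\ J^{\mu\nu}$ |
| Bianchi identity | $\mathcal G^\nu=0$ | $\mathcal Q=0$ |

Here $h^\mu$ is a unit spatial vector. The covector $m_\mu=\Lambda^\beta_\mu+\beta^\nu b_{\nu\mu}-\partial_\mu\varphi$ is the gauge-invariant one-form chemical potential of [1] divided by $T$, where $H={\rm d}b$. It obeys the Josephson condition $\beta^\mu m_\mu=0$ exactly. Our only departure from [1] is that the string fluid has $n$ at order zero.

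### 2.2 The derivative expansion

A *local tensor* is a formal series of covariant expressions of increasing order. Each is smooth in the order-zero fields and polynomial in all other data. A derivative has order one and the curvature has order two.

Local tensors are defined for unconstrained $F$ or $H$. We write $\langle Z\rangle$ for the ideal of formal sums of local covariant differential operators acting on $Z$. The constitutive relations of a plasma are defined modulo $\langle\mathcal G\rangle$, and those of a string fluid modulo $\langle\mathcal Q\rangle$. "On shell" means modulo $\langle\mathcal E,\mathcal Q,\mathcal G\rangle$.

Let $z$ denote the order-zero fields and $y$ the order-one vector. A change of variables

$$
z'=f(z)+\mathcal O(\partial),\qquad y'=M(z)\,y+\ell(z)\nabla z+\mathcal O(\partial^2) \tag{2.3}
$$

has a unique local inverse if $f$ is a diffeomorphism and $M$ is invertible. Indeed, (2.3) determines the terms of the inverse successively, in the order $z_{(0)},y_{(1)},z_{(1)},y_{(2)},\dots$

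### 2.3 Thermodynamics and the second law

Let $P(T,\mu,\rho)$ be smooth on an open set of states with $T,\rho>0$, and put

$$
{\rm d}P=s\,{\rm d}T+q\,{\rm d}\mu-\varpi\,{\rm d}\rho,\qquad \varepsilon+P=Ts+\mu q. \tag{2.4}
$$

The equation of state is *regular* if $\varpi>0$ and $(T,\mu,\rho)\mapsto(T,q,\varpi)$ is a diffeomorphism onto its image. The Jacobian is $P_{\mu\rho}^2-P_{\mu\mu}P_{\rho\rho}$, so local invertibility follows from the stability conditions $P_{\mu\mu}>0>P_{\rho\rho}$. The string fluid pressure is

$$
p(T,q,\varpi)=P-\mu q+\varpi\rho,\qquad {\rm d}p=s\,{\rm d}T-\mu\,{\rm d}q+\rho\,{\rm d}\varpi. \tag{2.5}
$$

At order zero, both theories have $n=q$ and

$$
\begin{gathered}
T^{\mu\nu}=\varepsilon u^\mu u^\nu+(P+\varpi\rho)P^{\mu\nu}-\varpi\rho\,h^\mu h^\nu,\\
J^\mu=qu^\mu,\qquad J^{\mu\nu}=2\rho\,u^{[\mu}h^{\nu]},\qquad S^\mu=su^\mu .
\end{gathered}\tag{2.6}
$$

Departures from equilibrium are measured by

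$$
\delta_{\mathscr B}g_{\mu\nu}=2\nabla_{(\mu}\beta_{\nu)},\quad
\delta_{\mathscr B}A_\mu=\partial_\mu\xi+\beta^\nu F_{\nu\mu},\quad
\delta_{\mathscr B}b_{\mu\nu}=2\partial_{[\mu}m_{\nu]}+\beta^\rho H_{\rho\mu\nu}.
$$

A *plasma* is a set of local constitutive relations, including an entropy current $S^\mu$, that starts with (2.6) and satisfies (2.7a) below. A *string fluid* is defined in the same way with (2.7b):

$$
\nabla_\mu N_{\rm p}^\mu=\tfrac12T^{\mu\nu}\delta_{\mathscr B}g_{\mu\nu}+J^\mu\delta_{\mathscr B}A_\mu+\Delta\quad{\rm mod}\ \langle\mathcal G\rangle, \tag{2.7a}
$$

$$
\nabla_\mu N_{\rm s}^\mu=\tfrac12T^{\mu\nu}\delta_{\mathscr B}g_{\mu\nu}+\tfrac12J^{\mu\nu}\delta_{\mathscr B}b_{\mu\nu}+\Delta\quad{\rm mod}\ \langle\mathcal Q\rangle. \tag{2.7b}
$$

These are the adiabaticity equations of [1], with

$$
N_{\rm p}^\mu=S^\mu+T^{\mu\nu}\beta_\nu+\xi J^\mu,\qquad N_{\rm s}^\mu=S^\mu+T^{\mu\nu}\beta_\nu+J^{\mu\nu}m_\nu .
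$$

Positivity of entropy production means that $\Delta=\sum_a|Y_a|^2$ for finitely many local tensors $Y_a=\mathcal O(\partial)$. The norm is taken with $g_{\mu\nu}+2u_\mu u_\nu$. No choice of frame or discrete symmetry is assumed.

The conductivity of a plasma and the resistivity of a string fluid are defined by the order-one terms without derivatives:

$$
j=\sigma E+\dots,\qquad E=r\,j+\dots
$$

Let $Ix=h\times x$, and let $\Pi=-I^2$ be the projector transverse to $h$. Covariant operators on spatial vectors commute with rotations about $h$. They therefore act as real numbers along $h$ and as complex numbers on the transverse plane, where $I=i$. In particular, they commute with each other.

The order-two terms without derivatives in (2.7) give $T\Delta=E\cdot j$. Hence the symmetric parts of $\sigma$ and $r$ are non-negative.

Two theories are *equivalent* if the fields of each can be expressed locally in terms of those of the other, keeping $g_{\mu\nu}$ fixed and without lowering orders. On shell, the two substitutions must be mutually inverse, carry the equations (2.2) into each other, and preserve $T^{\mu\nu}$, $F_{\mu\nu}$ and $J^\mu$.

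## 3 Magnetohydrodynamics as string fluids at all orders

We first extend either adiabaticity equation to an identity that assumes neither Bianchi identity. The duality then becomes a change of variables in that identity.

### 3.1 A common adiabaticity equation

Consider the relation

$$
\nabla_\mu S^\mu+\beta_\nu\mathcal E^\nu+\xi\mathcal Q+m_\nu\mathcal G^\nu=\Delta,\qquad \beta^\mu m_\mu=0. \tag{3.1}
$$

By the product rule, its first equation is the same as each of

$$
\nabla_\mu N_{\rm p}^\mu+m_\nu\mathcal G^\nu=\tfrac12T^{\mu\nu}\delta_{\mathscr B}g_{\mu\nu}+J^\mu\delta_{\mathscr B}A_\mu+\Delta, \tag{3.2a}
$$

$$
\nabla_\mu N_{\rm s}^\mu+\xi\mathcal Q=\tfrac12T^{\mu\nu}\delta_{\mathscr B}g_{\mu\nu}+\tfrac12J^{\mu\nu}\delta_{\mathscr B}b_{\mu\nu}+\Delta. \tag{3.2b}
$$

The order-one part of (3.1) holds for unconstrained fields, with $\xi=\mu/T$ and $m=\varpi h/T$ (see app. A.2).

Every string fluid satisfies (3.1) for unconstrained $H$, with a suitable local $\xi$. To see this, choose any representatives of its constitutive relations and start with $\xi=-\partial_np/T$. The error in (3.2b) is an $\mathcal O(\partial^2)$ element of $\langle\mathcal Q\rangle$. Integration by parts writes it as $\psi\mathcal Q+\nabla_\mu V^\mu$, with $\psi=\mathcal O(\partial)$ and $V^\mu\in\langle\mathcal Q\rangle$. These two terms are absorbed into $\xi$ and $N_{\rm s}^\mu$.

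### 3.2 The Josephson condition

For a plasma, the same argument produces a multiplier $m_\mu$, but not necessarily a spatial one. We need the following stronger statement.

> *Every plasma has representatives, and a spatial local covector $m_\mu=\varpi h_\mu/T+\mathcal O(\partial)$, for which (3.1) holds with $F$ unconstrained.*

Split the Bianchi identity into Faraday's law and the no-monopole constraint:

$$
\mathcal G^\nu=\bar{\mathcal G}^\nu-\beta^\nu\mathcal C,\qquad \mathcal C=Tu_\nu\mathcal G^\nu .
$$

Call a configuration *static* if $\delta_{\mathscr B}g=\delta_{\mathscr B}A=\bar{\mathcal G}=0$, with $\mathcal C$ left free. We use three facts, proved in app. A.1.

**(S1)** In coordinates with $\beta=\partial_t$, static configurations are parametrised by free time-independent $g_{\mu\nu}$, $\xi$ and $F_{ij}$. On them,

$$
\sqrt{-g}\,\mathcal C=c\equiv\partial_1F_{23}+\partial_2F_{31}+\partial_3F_{12}.
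$$

Local expressions in these fields can be expanded by their degree in $c$ and its derivatives. Spatial derivatives do not lower this degree. The derivative $\partial_1$ preserves it and annihilates only constants.

**(S2)** If the static restriction of a local tensor has degree at least $k$, the tensor belongs to $\langle\delta_{\mathscr B}g,\delta_{\mathscr B}A,\bar{\mathcal G}\rangle+\langle\mathcal C\rangle^k$. The decomposition can be chosen with no term of lower order than the tensor itself.

**(S3)** The $Y_a$ of a plasma vanish on static configurations with $c=0$. The $Y_a$ of a string fluid vanish when $\delta_{\mathscr B}g=\delta_{\mathscr B}b=\mathcal Q=0$.

By (S2) and (S3), we can choose representatives with $Y_a\in\langle\delta_{\mathscr B}g,\delta_{\mathscr B}A\rangle$. These are kept fixed from now on. Start with $m=\varpi h/T$, and let $R$ be the left side of (3.2a) minus the right side. Then $R\in\langle\mathcal G\rangle$ and $R=\mathcal O(\partial^2)$.

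We are free to add elements of $\langle\mathcal G\rangle$ to $N_{\rm p}^\mu$, $T^{\mu\nu}$ and $J^\mu$, and spatial $\mathcal O(\partial)$ terms to $m_\mu$. After integration by parts, these changes can remove from $R$:

- (a) any $\nabla_\mu V^\mu$ with $V^\mu\in\langle\mathcal G\rangle$;
- (b) any $\mathcal O(\partial^2)$ element of $\langle\bar{\mathcal G}\rangle$;
- (c) any element of $\langle\mathcal G\rangle\langle\delta_{\mathscr B}g,\delta_{\mathscr B}A\rangle$.

Whatever changes are made, $m_\mu$ stays spatial. Therefore $R=\nabla_\mu N_{\rm p}^\mu$ on all static configurations, including those with $c\neq0$.

By (b), we can arrange that $R\in\langle\mathcal C\rangle$. Suppose now that $R\in\langle\mathcal C\rangle^k$ for some $k\geq1$. Write $R=\Lambda(\mathcal C,\dots,\mathcal C)$, with $\Lambda$ a symmetric $k$-linear differential operator, and integrate by parts in the first slot:

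$$
\Lambda(f,\mathcal C,\dots,\mathcal C)=f\psi+\nabla_\mu V^\mu(f),\qquad \psi\in\langle\mathcal C\rangle^{k-1}. \tag{3.3}
$$

Here $\psi=\mathcal O(\partial)$. For $k=1$ this follows from $R=\mathcal O(\partial^2)$, and for $k>1$ it is automatic.

On static configurations $\sqrt{-g}R$ is a spatial divergence, so its Euler–Lagrange derivative with respect to $F_{23}$ vanishes. Varying the $k$ explicit factors of $\mathcal C$ contributes $-k\,\partial_1\psi$. Varying the coefficients of $\Lambda$ contributes terms of degree at least $k$.

The part of $\psi$ of degree $k-1$ is therefore annihilated by $\partial_1$. It is constant by (S1), and the constant is zero because $\psi=\mathcal O(\partial)$. Then (S2) gives

$$
\psi\,\mathcal C\in\langle\delta_{\mathscr B}g,\delta_{\mathscr B}A,\bar{\mathcal G}\rangle\,\mathcal C+\langle\mathcal C\rangle^{k+1}.
$$

Applying (a), (b) and (c) to (3.3) with $f=\mathcal C$ leaves $R\in\langle\mathcal C\rangle^{k+1}$.

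This step changes the constitutive relations and $m_\mu$ only at order $k-1$ and above. The iteration thus converges as a formal series and gives $R=0$, which proves the statement.

### 3.3 The algorithm of mapping

Both kinds of theory now satisfy (3.1) identically. Before changing variables, we use a freedom in the multipliers. Define the spatial vector $\mathcal K^\mu=\bar{\mathcal E}^\mu+m^\mu\mathcal C$, which vanishes on shell. For a constant $\tau>0$, put

$$
\beta'^\mu=\beta^\mu+\frac\tau T\mathcal K^\mu,\qquad m'_\mu=m_\mu+\tau\,(m\cdot\mathcal K)\,u_\mu,\qquad \Delta'=\Delta+\frac\tau T|\mathcal K|^2. \tag{3.4}
$$

Substitution shows that $\beta'\cdot m'=0$ exactly. It also shows that (3.1) holds with the primed quantities and the same $S^\mu$, $T^{\mu\nu}$, $J^\mu$, $F_{\mu\nu}$ and $\xi$. Moreover, $\Delta'$ is again a sum of squares.

The new velocity is $u'=u+\tau\mathcal K+\mathcal O(\partial^2)$. Decomposing (2.1) with respect to it gives, at order one,

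$$
j'=j-\tau n\mathcal K,\qquad E'=E-\tau\rho I\mathcal K,\qquad \mathcal K=-nE+\rho Ij+\text{gradients}. \tag{3.5}
$$

**From plasmas to string fluids.** Take $(\beta',m',H)$ as new variables, with $H$ defined by the plasma current through (2.1). This substitution has the form (2.3). Its order-zero part is $(\mu,\rho)\mapsto(q,\varpi)$, which is invertible by regularity. By (3.5), its matrix $M$ is

$$
\sigma'=(1-\tau n\rho I)\Big[\sigma+\tau n^2(1-\tau n\rho I)^{-1}\Big]. \tag{3.6}
$$

If $n\ne0$, the bracket has a positive definite symmetric part, so $\sigma'$ is invertible. If $n=0$, then $\sigma'=\sigma$. The hypothesis of (i) therefore makes the substitution invertible at every state.

We can now express $T^{\mu\nu}$, $J^{\mu\nu}$, $S^\mu$, $\xi$ and $\Delta'$ as local tensors of $(\beta',m',H)$. They start with (2.6) and satisfy (3.2b) identically. Reducing modulo $\langle\mathcal Q\rangle$ gives (2.7b), so they define a string fluid. Its equations (2.2) and its currents are those of the plasma, written in new variables.

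**From string fluids to plasmas.** Take $(\beta',\xi,F)$ as new variables. The order-zero part is the inverse Legendre map, and the matrix $M$ is

$$
r'=(1+\tau n\rho I)\Big[r+\tau\rho^2\,\Pi\,(1+\tau n\rho I)^{-1}\Big]. \tag{3.7}
$$

On the transverse plane the bracket has positive real part, while along $h$ it equals $r_\parallel$. The substitution is thus invertible when $r_\parallel\neq0$. Reducing (3.2a) modulo $\langle\mathcal G\rangle$ gives an equivalent plasma.

This proves sufficiency in (i) and (ii), and the entropy current is unchanged in both constructions. If $\sigma$ or $r$ is already invertible, one may take $\tau=0$.

### 3.4 Equilibrium configurations

The primed and unprimed multipliers agree on shell. Consider a plasma solution with $\delta_{\mathscr B}g=\delta_{\mathscr B}A=0$. In the plasma variables, vary (3.2a) by an arbitrary compactly supported $\delta F$. By (S3), $\delta\Delta=0$. Integrating the remaining terms gives

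$$
\int\sqrt{-g}\;\delta J^{\mu\nu}\,\delta_{\mathscr B}b_{\mu\nu}=0,
$$

so $\delta_{\mathscr B}b=0$.

Conversely, take a string fluid solution with $\delta_{\mathscr B}g=\delta_{\mathscr B}b=0$ and vary $H$ in (3.2b). This gives $\int\sqrt{-g}\,\delta J^\mu\delta_{\mathscr B}A_\mu=0$, so $\delta_{\mathscr B}A=0$. The two notions of equilibrium therefore coincide.

### 3.5 Obstructions

It remains to show that no other local substitution can work when the conditions fail. An equivalence maps homogeneous states in flat space to homogeneous states. It also induces an isomorphism between their spaces of constant linearised solutions, which preserves $\delta J^\mu$ and $\delta F_{\mu\nu}$.

In either formulation, a constant perturbation has eight order-zero parameters and three order-one parameters. The only equation it must obey is $nE+j\times B=0$.

For (i), take a state with $n=0$, and count the perturbations with $\delta J^\mu=0$. In a string fluid this means $\delta n=0$ and $j=0$, which leaves seven parameters. In a plasma it means $\delta n=0$ and $\sigma E=0$. By regularity, the first condition fixes one combination of $\delta\mu$ and $\delta\rho$, so $7+\dim\ker\sigma$ parameters remain. Equivalence requires $\ker\sigma=0$.

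For (ii), take a state with $r_\parallel=0$. By covariance, the isomorphism commutes with rotations about $h$. In either theory there are five invariant perturbations: a boost along $h$, three thermodynamic variations, and the longitudinal part of the order-one vector.

Now impose $\delta(F_{\mu\nu}J^{\mu\nu})=0$, that is, $h\cdot E=0$. In the string fluid, all five perturbations satisfy both this condition and the equation of motion. In a plasma, $h\cdot E$ is itself one of the five parameters, so at most four remain. No equivalence can exist, and the proof of the main result is complete.

## 4 Mapping of transport coefficients up to first order

We now apply the map with $\tau=0$ to the first-order plasma of [1, 2]. We assume that $s>0$, that $w=Ts+\mu n>0$, and that $\sigma$ has a positive definite symmetric part. The first-order data are

$$
\begin{gathered}
\Omega={\rm curl}\,u,\qquad W=u\cdot\nabla u+\bar\partial\ln T,\qquad \Theta_{\mu\nu}=P_\mu{}^\rho P_\nu{}^\sigma\nabla_{(\rho}u_{\sigma)},\\
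\mathsf e=E-T\bar\partial\xi,\qquad \mathsf k=j+T\,{\rm curl}\,m .
\end{gathered}\tag{4.1}
$$

The last two are the spatial thermodynamic forces of the two formulations. Explicitly, $\mathsf e_\mu=-TP_\mu{}^\nu\delta_{\mathscr B}A_\nu$ and $\mathsf k^\mu=\frac T2\epsilon^{\mu\nu\rho\sigma}u_\nu\delta_{\mathscr B}b_{\rho\sigma}$.

### 4.1 Hydrostatic sector

The hydrostatic free energy density of the plasma is $L=P+L_1$, where

$$
L_1=M_1\,B\cdot\partial\frac{B^2}{T^4}-M_2\,B\cdot{\rm curl}\,B-\frac{M_3}TB\cdot\partial T+M_4\,B\cdot\Omega+TM_5\,B\cdot\partial\xi .
$$

Let $T_L^{\mu\nu}$ be the energy-momentum tensor obtained by varying the metric at fixed $\beta^\mu$, $\xi$ and $F$. Put $q_L=\delta L/\delta\mu$ and $\mathcal H=-\delta L/\delta B$. In the Landau frame,

$$
\begin{aligned}
T^{\mu\nu}&=T_L^{\mu\nu}+\pi^{\mu\nu},&\pi&=-\eta\,\Theta+\chi\,\mathsf e,\\
J^\mu&=q_Lu^\mu+\nabla_\nu\big(\epsilon^{\mu\nu\rho\sigma}u_\rho\mathcal H_\sigma\big)+\mathsf j^\mu,\qquad&\mathsf j&=-\chi'\Theta+\sigma\,\mathsf e .
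\end{aligned}\tag{4.2}
$$

Here $\eta,\chi,\chi',\sigma$ are linear maps between spatial tensors that commute with rotations about $h$. They contain $8+4+4+3=19$ coefficients.

For unconstrained $F$ we have $\mathcal L_\beta F={\rm d}\,\delta_{\mathscr B}A+\iota_\beta{\rm d}F$. Varying $L$ along $\beta$ therefore gives (3.2a), with $m=\mathcal H/T$ and $T\Delta=\mathsf j\cdot\mathsf e-\pi\cdot\Theta$. Expanding the derivative in the current gives the exact relations

$$
n=q_L+\mathcal H\cdot\Omega,\qquad \mathsf k=\mathsf j-W\times\mathcal H. \tag{4.3}
$$

The first of these, together with the definition of $\mathcal H$, is the condition that

$$
\tilde L=L+\mathcal H\cdot B-\mu\,(n-\mathcal H\cdot\Omega) \tag{4.4}
$$

be stationary in $\mu$ and $B$, at fixed $n$ and $\mathcal H$. We take the stationary value as the string fluid free energy density. To first order it is $p(T,n,\varpi)+\mu\varpi\,h\cdot\Omega+L_1$, which we write as

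$$
\tilde L=p+\beta_0\,h\cdot\Omega-\tilde\beta_1\,h\cdot\partial T-\tilde\beta_2\,h\cdot\partial\frac\varpi T+\tilde\beta_3\,h\cdot{\rm curl}\,h-\tilde\beta_4\,h\cdot\partial n .
$$

Comparing terms gives

$$
\begin{gathered}
\beta_0=\mu\varpi+\rho M_4,\qquad\tilde\beta_3=-\rho^2M_2,\\
\tilde\beta_1\,{\rm d}T+\tilde\beta_2\,{\rm d}\frac\varpi T+\tilde\beta_4\,{\rm d}n=-\rho\Big(M_1\,{\rm d}\frac{\rho^2}{T^4}-\frac{M_3}T\,{\rm d}T+TM_5\,{\rm d}\xi\Big).
\end{gathered}\tag{4.5}
$$

The second line is an equality of one-forms on the space of states. By regularity, both sets of differentials are bases, so the map is invertible.

Expanding about $n=0$ recovers the hydrostatic map of [1]. The term $-\alpha n$ found there, with $\alpha=\mu$, is the first Taylor term of $p(T,n,\varpi)$. The term with $\tilde\beta_4$ becomes second order, which explains why one combination of the $M_i$ is lost in the neutral map.

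When $L_1=0$, the inversion of sec. 3.3 terminates. One evaluates $\mu=-\partial_qp$ and $\rho=\partial_\varpi p$ at $q=n-\varpi\,h\cdot\Omega$, and then

$$
B=\rho h,\qquad E=T\bar\partial\xi+\sigma^{-1}\big(\mathsf k+\varpi\,W\times h+\chi'\Theta\big). \tag{4.6}
$$

In this case the duality is an exact equivalence between finite systems of differential equations.

### 4.2 Non-hydrostatic sector

Let $\tilde T_{\rm hs}^{\mu\nu}$ and $J^{\mu\nu}_{\rm hs}$ be the currents generated by $\tilde L$. In app. A.3 we show that

$$
T^{\mu\nu}=\tilde T^{\mu\nu}_{\rm hs}+\pi^{\mu\nu}-2u^{(\mu}X^{\nu)},\qquad J^{\mu\nu}=J_{\rm hs}^{\mu\nu}+\epsilon^{\mu\nu\rho\sigma}u_\rho\mathsf f_\sigma, \tag{4.7}
$$

where

$$
\mathsf f=\mathsf e-\mu W,\qquad X=\mu\mathsf k-\mathsf e\times\mathcal H+2\mu W\times\mathcal H. \tag{4.8}
$$

From here on we drop $\mathcal O(\partial^2)$ terms and let $\tilde w$ denote the operator $Ts+\varpi\rho\,\Pi$. The momentum equation, derived in app. A.2, is

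$$
wW=n\mathsf e-\rho I\mathsf j,\qquad\text{or equivalently}\qquad\tilde wW=n\mathsf f-\rho I\mathsf k. \tag{4.9}
$$

Eliminating $W$ from (4.3) and (4.8) gives

$$
\begin{gathered}
w\mathsf k=(w+\varpi\rho\Pi)\,\mathsf j+n\varpi I\mathsf e,\qquad w\mathsf f=Ts\,\mathsf e+\mu\rho I\mathsf j,\\
wX=\mu(w-\varpi\rho\Pi)\,\mathsf j+Ts\,\varpi I\mathsf e .
\end{gathered}\tag{4.10}
$$

The energy flux $X$ shows that (4.7) is not in the Landau frame of the string fluid. To reach that frame, shift $u\to u+v$ and $h\to h+(h\cdot v)u$, with $v$ spatial and of order one.

The ideal energy-momentum tensor gains the flux $(w+\varpi\rho\Pi)v$. Since $j\to j-nv$, the flux $\mu j$ in $\tilde T^{\mu\nu}_{\rm hs}$ changes by $-\mu nv$. The net gain is $\tilde wv$, so we choose $v=-\tilde w^{-1}X$.

In the new frame, $\mathsf f'=\mathsf f-\rho Iv$ and $\mathsf k'=\mathsf k-nv$. Inserting (4.10), we find

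$$
\begin{pmatrix}\mathsf f'\\ \mathsf k'\end{pmatrix}=\begin{pmatrix}\mathsf a&\mathsf bI\\ \mathsf cI&\mathsf d\end{pmatrix}\begin{pmatrix}\mathsf e\\ \mathsf j\end{pmatrix}, \tag{4.11}
$$

with

$$
\mathsf a=\frac{(Ts)^2}{w\tilde w},\quad\mathsf b=\frac{\mu\rho\,(Ts+w)}{w\tilde w},\quad\mathsf c=\frac{n\varpi\,(Ts+\tilde w)}{w\tilde w},\quad\mathsf d=\frac{w^2+\tilde w^2-(Ts)^2}{w\tilde w}.
$$

Using $\mu n=w-Ts$ and $\varpi\rho\Pi=\tilde w-Ts$, the determinant is

$$
\mathsf{ad}+\mathsf{bc}\,\Pi=\frac{(Ts)^2\big(w^2+\tilde w^2-(Ts)^2\big)+\big(w^2-(Ts)^2\big)\big(\tilde w^2-(Ts)^2\big)}{w^2\tilde w^2}=1. \tag{4.12}
$$

It follows that $\mathsf k'\cdot\mathsf f'=\mathsf j\cdot\mathsf e$, so the entropy production is unchanged.

Write the Landau frame relations of the string fluid as $\pi=-\hat\eta\,\Theta+\hat\chi\,\mathsf k'$ and $\mathsf f'=\hat\chi'\Theta+r\,\mathsf k'$, and put $Z=\mathsf d\sigma+\mathsf cI$. This operator is invertible. Where $\mathsf d\neq0$ its real part is non-zero, and where $\mathsf d=0$, (4.12) forces $\mathsf cI\neq0$.

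Equations (4.2) and (4.11) give $\mathsf e=Z^{-1}(\mathsf k'+\mathsf d\chi'\Theta)$. Substituting back yields the complete map:

$$
\boxed{\;r=(\mathsf a+\mathsf bI\sigma)Z^{-1},\quad\hat\chi=\chi Z^{-1},\quad\hat\chi'=Z^{-1}\chi',\quad\hat\eta=\eta-\chi\,\mathsf dZ^{-1}\chi'.\;} \tag{4.13}
$$

The first equation is (1.1). By (4.12), ${\rm Re}\,r={\rm Re}\,\sigma/|Z|^2$ in each sector. Since (4.11) is invertible, (4.13) is a bijection between the sets of coefficients with ${\rm Re}\,\sigma>0$ and those with ${\rm Re}\,r>0$.

To compare with [1], we use its names for the coefficients and combine each transverse coefficient with its tilded partner as $\boldsymbol x=x+i\tilde x$. With $\boldsymbol Z=\mathsf d\boldsymbol\sigma+i\mathsf c$, the remaining 16 coefficients are

$$
\begin{gathered}
\boldsymbol r_\times=\frac{i\boldsymbol\sigma_\times}{\boldsymbol Z},\qquad\boldsymbol r'_\times=\frac{i\boldsymbol\sigma'_\times}{\boldsymbol Z},\qquad\boldsymbol\eta_\parallel=\boldsymbol\eta_{11}-\frac{\mathsf d\,\boldsymbol\sigma_\times\boldsymbol\sigma'_\times}{\boldsymbol Z},\qquad\boldsymbol\eta_\perp=\boldsymbol\eta_{22},\\
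\tilde\kappa_a=\frac{Ts}{w}\frac{\tilde\chi_a}{\sigma_\parallel},\qquad\tilde\kappa'_a=-\frac{Ts}{w}\frac{\tilde\chi'_a}{\sigma_\parallel}\qquad(a=1,2),\\
\begin{pmatrix}\zeta_\perp&\zeta_\times\\ \zeta'_\times&\zeta_\parallel\end{pmatrix}=\begin{pmatrix}\zeta_{11}&\zeta_{12}\\ \zeta'_{12}&\zeta_{22}\end{pmatrix}-\frac1{\sigma_\parallel}\begin{pmatrix}\tilde\chi_1\\ \tilde\chi_2\end{pmatrix}\begin{pmatrix}\tilde\chi'_1&\tilde\chi'_2\end{pmatrix}.
\end{gathered}\tag{4.14}
$$

The signs and factors of $i$ come from the tensor basis used in [1]. At $n=0$ we have $w=Ts$, $\mathsf c=0$ and $\mathsf d=\tilde w/(Ts)$, and all 19 relations reduce to those of [1]. For example,

$$
r_\perp+i\tilde r_\perp\to\Big(\frac{Ts}{\tilde w}\Big)^2\Big(\frac1{\boldsymbol\sigma}+\frac{2i\mu\rho}{Ts}\Big).
$$

### 4.3 Kubo formulae

At non-zero density the resistivity is no longer the DC response to an external current, because the fluid can carry a current by moving as a whole. To find the correct response formula, set $L_1=0$ and work in the string fluid Landau frame.

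Perturb a state with $n\neq0$ by a small uniform current $\mathbf J(t)=-\mathbf J_{\rm ext}(t)$. The laboratory-frame current and momentum density are

$$
\mathbf J=n\mathbf u+\mathsf k,\qquad\mathbf P=(w+\varpi\rho\Pi)\mathbf u+\mu\mathsf k-2\mu\varpi I\dot{\mathbf u}+\dots
$$

Equation (4.9) gives $\mathsf k=(nr-\rho I)^{-1}\tilde w\,\dot{\mathbf J}/n$ at leading order in frequency. The exact momentum balance $\dot{\mathbf P}=n\mathbf E-\rho I\mathbf J$ then yields

$$
\mathbf E=\frac\rho nI\mathbf J+\frac{w+\varpi\rho\Pi}{n^2}\,\dot{\mathbf J}-\frac1{n^3}\Big[\frac{\tilde w^2}{nr-\rho I}+2\mu n\varpi I\Big]\ddot{\mathbf J}+\mathcal O(\partial_t^3\mathbf J). \tag{4.15}
$$

The first two terms are the Hall and inertial responses, and both are fixed by thermodynamics. All three resistivities are read off from the third. For instance, if $E_\parallel=\mathcal Z_\parallel(\omega)J_\parallel$, then

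$$
\frac1{r_\parallel}=\frac{n^4}{(Ts)^2}\lim_{\omega\to0}\frac{{\rm Re}\,\mathcal Z_\parallel(\omega)}{\omega^2}. \tag{4.16}
$$

## 5 Outlook

Neutrality is not needed for the one-form formulation of MHD. The only plasmas it cannot describe are those with a neutral state that is insulating in some direction. The only string fluids without a conventional description are those with a state that conducts perfectly along the field.

The all-order statements concern formal derivative expansions at non-zero magnetic field, and they do not address convergence or causality. The ideal constitutive relations (2.6) also exclude anomalous currents along $B^\mu$. It would be interesting to include these, and to lift (3.1) to the Schwinger–Keldysh actions of [8], so that the duality also covers thermal fluctuations.

## A Calculational details

### A.1 Static configurations

In coordinates with $\beta=\partial_t$, the components $F_{ti}$ have order one, and

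$$
\begin{gathered}
\delta_{\mathscr B}g_{\mu\nu}=\partial_tg_{\mu\nu},\qquad\delta_{\mathscr B}A_t=\partial_t\xi,\qquad\delta_{\mathscr B}A_i=F_{ti}+\partial_i\xi,\\
({\rm d}F)_{tij}=\partial_tF_{ij}-2\partial_{[i}\delta_{\mathscr B}A_{j]} .
\end{gathered}\tag{A.1}
$$

The $({\rm d}F)_{tij}$ are invertible linear combinations of the independent components of $\bar{\mathcal G}$. Up to multiples of them, $c=({\rm d}F)_{123}$ equals $\sqrt{-g}\,\mathcal C$.

Treat the fields and their partial derivatives at a point as independent variables. Replace $\partial_tg$, $\partial_t\xi$, $F_{ti}$, $\partial_tF_{ij}$ and all their derivatives by the left sides of (A.1) and their derivatives. Then replace $\partial_3F_{12}$ and its spatial derivatives by $c$ and its spatial derivatives. This change is triangular and preserves orders.

**Proof of (S1).** Static configurations are obtained by setting the first group of new variables to zero. What remains are the fields $g_{\mu\nu},\xi,F_{23},F_{31},c$ with all their spatial derivatives, together with the $\partial_1^a\partial_2^bF_{12}$. Every spatial derivative sends a derivative of $c$ to another one, so it cannot lower the degree.

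The derivative $\partial_1$ maps this list of variables injectively to itself and preserves the degree. Suppose that a term $f$ of fixed order is not constant. Among the variables on which it depends, let $y$ carry the most $\partial_1$ derivatives. The coefficient of the variable $\partial_1y$ in $\partial_1f$ is then $\partial f/\partial y\neq0$, so $\partial_1f\neq0$.

**Proof of (S2).** Expand the tensor in the new variables. By hypothesis, each monomial contains either a variable from the first group or at least $k$ factors of $c$ and its derivatives. This gives the decomposition in any adapted coordinates, without lowering orders.

To make it covariant, choose an oriented orthonormal frame $(u,e_1,e_2,h)$ at the point. Define $x^i$ by exponentiating the three spatial vectors, and define $t$ by flowing along $\beta$. At the origin, $l$ partial derivatives of a tensor are frame components of a covariant operator of order $l$ acting on it. The only remaining choice is a rotation of $e_1$ and $e_2$. Averaging over this $SO(2)$ gives a covariant decomposition with smooth coefficients.

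**Proof of (S3).** For a plasma with $c=0$, write $F_{ij}=2\partial_{[i}A_{j]}$. For a string fluid, the stated conditions say that $g_{\mu\nu}$, $m_i$ and $H_{123}$ are free and time-independent, with $H_{tij}=-2\partial_{[i}m_{j]}$. In both cases (2.7) becomes

$$
\partial_i(\sqrt{-g}\,N^i)=\sqrt{-g}\sum_a|Y_a|^2 .
$$

Suppose that $k\geq1$ is the lowest order at which some $Y_a$ is non-zero. Integrate the order-$2k$ part of this equation over a compactly supported perturbation of a homogeneous state. The left side integrates to zero, so every $Y_a^{(k)}$ vanishes on that configuration.

Cutting off Taylor polynomials of the free fields realises all sufficiently small values of the derivatives at a point. Since $Y_a^{(k)}$ is polynomial in these derivatives, it vanishes identically. This is a contradiction.

### A.2 First-order equations of motion

Let a dot denote $u\cdot\nabla$, and put $\vartheta=\nabla\cdot u$ and $\vartheta_h=h^\mu h^\nu\nabla_\mu u_\nu$. At order one, (2.6) gives

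$$
\begin{gathered}
u\cdot\mathcal E=-\dot\varepsilon-(\varepsilon+P+\varpi\rho)\vartheta+\varpi\rho\,\vartheta_h,\\
\mathcal Q=\dot q+q\vartheta,\qquad h\cdot\mathcal G=\dot\rho+\rho(\vartheta-\vartheta_h).
\end{gathered}
$$

Since $T{\rm d}s={\rm d}\varepsilon-\mu\,{\rm d}q-\varpi\,{\rm d}\rho$, the sum $T\nabla_\mu(su^\mu)+u\cdot\mathcal E+\mu\mathcal Q+\varpi\,h\cdot\mathcal G$ vanishes. This is (3.1) at order one.

For the momentum equation we use the constraint $\mathcal C=0$, which at this order reads $\nabla\cdot B=B\cdot\dot u$. Then

$$
\bar{\mathcal E}=w\dot u+s\bar\partial T+n\bar\partial\mu+B\times({\rm curl}\,\mathcal H+\dot u\times\mathcal H)-nE-j\times B .
$$

By (4.1) and (4.3), the bracket equals $\mathsf j-j$. Also $s\,{\rm d}T+n\,{\rm d}\mu=w\,{\rm d}\ln T+nT\,{\rm d}\xi$. Hence $\bar{\mathcal E}=wW-n\mathsf e-\mathsf j\times B$, which gives the first form of (4.9). The second follows from (4.3) and (4.8).

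### A.3 Variation of the dual free energy

Because (4.4) is stationary, we may hold $\xi$ and $F$ fixed when varying the sources. We also hold $\beta^\mu$, $\Lambda^\beta_\mu$ and $\varphi$ fixed.

Under a variation of $b$, we have $\delta\mathcal H_\mu=u^\nu\delta b_{\nu\mu}$ and $\delta n=\frac12\epsilon^{\mu\nu\rho\sigma}u_\mu\partial_\nu\delta b_{\rho\sigma}$. Thus

$$
\begin{aligned}
J^{\mu\nu}_{\rm hs}&=2u^{[\mu}(B+\mu\Omega)^{\nu]}-\epsilon^{\mu\nu\rho\sigma}\partial_\rho(\mu u_\sigma)\\
&=2u^{[\mu}B^{\nu]}+\epsilon^{\mu\nu\rho\sigma}u_\rho\,(T\partial_\sigma\xi+\mu W_\sigma).
\end{aligned}
$$

Subtracting this from (2.1) gives $\mathsf f=\mathsf e-\mu W$.

After multiplication by $\sqrt{-g}$, the three terms of $\tilde L-L$ depend on the metric only through $Tu_\mu$. Its variation $TP_\mu{}^\nu u^\rho\delta g_{\nu\rho}$ is spatial, so these terms contribute only an energy flux:

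$$
\tilde T_{\rm hs}^{\mu\nu}=T_L^{\mu\nu}+2u^{(\mu}X^{\nu)} .
$$

The terms $\mathcal H\cdot B$, $-\mu n$ and $\mu\mathcal H\cdot\Omega$ contribute, in that order,

$$
X=-E\times\mathcal H+\mu j+\big[{\rm curl}(\mu\mathcal H)+2\mu\,\dot u\times\mathcal H\big].
$$

Writing $\mu\mathcal H=\xi T^2m$ and expanding the curl gives (4.8).
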